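\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cI}{\mathcal I}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\mmse}{\operatorname{mmse}}

\title{\textbf{Information-Theoretic Limits for Learning High-Dimensional
Vector Autoregressions from One Trajectory}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How accurately can the transition matrix of a large vector autoregression be
learned from one trajectory whose length is comparable to the dimension? Exact
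results in this regime have mostly concerned regressions in which the signal
has no influence on the design. In an autoregression the unknown matrix
generates its own design. We determine the limiting mutual information and the
minimum mean-squared error for the model $x_{t+1}=A\phi(x_t)+\xi_t$ when the
entries of $A$ are drawn independently from a centered sub-Gaussian prior. The
results cover linear autoregressions throughout the stable range, and
contractive nonlinear networks, whose trajectories are not Gaussian. The limit
is a scalar variational formula in which the dynamics enter through an explicit
functional equation with two parameters. It shows that a trajectory is strictly
less informative than independent covariates of the same variance, unless the
linear component of $\phi$ vanishes. For sparse transition matrices it yields
an all-or-nothing transition with a sharp constant, and for a Gaussian prior it
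yields the exact risk of ridge regression.
\end{abstract}

\section{Introduction}

Vector autoregressions (VARs) and their nonlinear versions are the standard
description of many interacting time series in econometrics, control and
neuroscience. The object of interest is the transition matrix, and often only
one trajectory is available. Estimation rates are known when the matrix is very
sparse \cite{BM} or when the length $N$ of the trajectory is large compared
with the dimension $p$ \cite{Sim,ZT}. If $N$ and $p$ are comparable and a fixed
fraction of the entries is nonzero, the optimal error does not vanish. One then
wants its exact value.

For regression with independent Gaussian covariates this value is given by a
replica-symmetric formula \cite{RP,BMDK,BKMMZ}. Tieplova, Lahiry and Barbier
\cite{TLB} obtained the mutual information when the covariates are independent
AR(1) processes, and Lahiry and Tieplova \cite{LT} developed the theory of
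ridge regression for the same model. In both works the dynamics are known and
the design is Gaussian and independent of the signal. The discussion in
\cite{LT} names three directions beyond that setting: VARs in the dense regime,
non-Gaussian time series, and non-Gaussian priors.

In this paper we solve the Bayesian estimation problem for a model that has all
three features. The unknown is the transition matrix itself. It has $p^2$
entries, and the $Np$ observed numbers serve both as responses and as
covariates. The design is therefore dependent across rows, dependent across
columns, and dependent on the signal. Even in the linear case it is not
rotationally invariant when the prior is not Gaussian.

\subsection{Major contributions}

\paragraph{1. The limiting mutual information.}
Theorem~\ref{thm:MI} gives the limit of the mutual information between the
transition matrix and the trajectory for every ratio $N/p\to c\in(0,\infty)$.
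It holds on both sides of any phase transition. The dynamics enter only through
the stationary variance of $\phi(x_t)$ and the average slope of $\phi$.

\paragraph{2. The minimum mean-squared error.}
Theorem~\ref{thm:MMSE} shows that the minimum mean-squared error (MMSE) for the
transition matrix converges to the minimizer of the variational formula
whenever that minimizer is unique. Uniqueness holds for all but countably
many~$c$.

\paragraph{3. The cost of dependence and a sharp threshold.}
We compare one trajectory with independent covariates. In the linear model the
information stays bounded at the edge of stability, although the signal-to-noise
ratio of each observation diverges. For a transition matrix with $k=\epsilon p$
entries of equal magnitude per row and small $\epsilon$, the optimal error drops
from trivial to negligible at $N=2k\log(p/k)/\log\sigma^2$, where $\sigma^2$ is
the stationary variance of the process.

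\paragraph{4. Connection with ridge regression.}
The stationary points of our formula solve the Bayesian fixed-point equations of
\cite{TLB,LT}, with the AR(1) spectrum replaced by a spectrum that the system
generates itself. A Gaussian prior then gives the risk of ridge regression for
linear and nonlinear VARs.

\subsection{Related literature}

The closest work on the learning problem is by Bachschmid-Romano and Opper
\cite{BO}. They computed learning curves for the random kinetic Ising model by
non-rigorous methods, and showed that the equal-time correlations created by the
dynamics govern the speed of learning. Their model has a different observation
channel from ours. Bento, Ibrahimi and Montanari \cite{BIM} used mutual
information to bound from below the observation time needed to learn the drift
of a diffusion. Our nonlinear model is the noisy discrete-time network of
\cite{MSS}. We know of no earlier rigorous formula for the optimal error of
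learning such systems in the proportional regime with a non-Gaussian prior.

Beyond independent entries, replica formulas for exogenous designs have been
proved for certain products of random matrices \cite{BMMK}, for block AR(1)
designs \cite{TLB}, and for rotationally invariant designs at high temperature
\cite{LFSW}. Message passing for block designs is studied in \cite{Cak}. The
only replica formula that we use is the one for independent Gaussian entries in
\cite{BKMMZ}. Mikusheva and S{\o}lvsten \cite{MS} showed that feedback from
responses to future covariates can make least squares inconsistent in the
proportional regime, so its effect cannot be dismissed in advance.

Several of our tools come from the literature on universality. The Lindeberg
method for mutual information is from \cite{KM}. Replacing a nonlinearity by a
linear term plus noise is the Gaussian equivalence principle of
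\cite{HL,MSa}, which was extended to dependent data in \cite{MHA} and to deep
Bayesian networks in \cite{CTBB}. The recursion for our limiting spectrum is the
one known for feedforward networks \cite{FW}. What is new is the reduction of a
closed loop, which reuses one unknown matrix at every step, to an open
feedforward model with independent Gaussian layers.

\subsection{Outline of the paper}

Section~\ref{sec:prelim} introduces the model and explains the formula
heuristically. Section~\ref{sec:main} states the main results.
Section~\ref{sec:cons} derives their consequences, and Section~\ref{sec:ridge}
treats ridge regression. Section~\ref{sec:disc} describes what remains open.
The appendices contain the remaining proofs.

\subsection{Notations}

We write $\|\cdot\|$ for the Euclidean and operator norms and $\|\cdot\|_F$ for
the Frobenius norm. Scalar functions act on vectors coordinatewise,
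$\mathbf e_j$ is the $j$th basis vector, and $g,g_1,g_2,\dots$ are independent
standard normal variables. Posterior averages are written
$\langle\cdot\rangle$. Constants $C$ do not depend on $p$ and may change from
line to line. Information is measured in nats.

\section{Preliminaries}\label{sec:prelim}

Let $P_0$ be a centered sub-Gaussian law with variance $\rho>0$. Let $B$ be a
$p\times p$ matrix with i.i.d.\ entries of law $P_0$, and set $A=B/\sqrt p$. We
observe $x_1,\dots,x_N$, where
\begin{equation}\label{eq:model}
 x_0=0,\qquad x_{t+1}=A\phi(x_t)+\xi_t .
\end{equation}
The innovations $\xi_t$ are i.i.d.\ $\cN(0,I_p)$ and independent of $B$. Any
other noise level can be absorbed into $\phi$ by rescaling. We let
$N/p\to c\in(0,\infty)$ and assume throughout that one of the following holds.

\medskip
\noindent\textit{Case 1 (linear VAR): $\phi(x)=x$ and $\rho<1$.}
The spectral radius of $A$ tends to $\sqrt\rho$, so this is the whole stable
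range.

\medskip
\noindent\textit{Case 2 (nonlinear VAR): $\phi\not\equiv0$ is odd and bounded,
has four bounded continuous derivatives, and satisfies
$2\sqrt\rho\,\|\phi'\|_\infty<1$. The third moment of $P_0$ vanishes.}
An example is $\phi=\tanh$ with a symmetric prior and $\rho<1/4$.

\medskip
In both cases $\sigma\mapsto(1+\rho\,\E\phi(\sigma g)^2)^{1/2}$ is a
contraction. Let $\sigma$ be its fixed point, and define
\begin{equation}\label{eq:par}
 q=\E\phi(\sigma g)^2,\qquad \gamma=\E\phi'(\sigma g),\qquad
 \theta=\gamma^2\rho<1,\qquad \nu=q(1-\theta)>0 .
\end{equation}
In Case 1, $\sigma^2=q=(1-\rho)^{-1}$, $\theta=\rho$ and $\nu=1$.

Let $D$ be the $N\times p$ matrix with rows $D_t=\phi(x_t)/\sqrt p$,
$0\le t<N$. Let $b$ be the first row of $B$, and put $y_t=x_{t+1,1}$ and
$z_t=\xi_{t,1}$. Then
\begin{equation}\label{eq:row}
 y=Db+z .
\end{equation}
This looks like a linear regression, but $D$ depends on $b$ and on $z$.

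The answer can be guessed as follows. Write
$\phi(x_t)=\gamma A\phi(x_{t-1})+\eta_t$. Suppose that $\eta$ were white noise
of variance $\nu$, and that the past were independent of $A$. The columns of $D$
would then be independent with covariance $\Lambda/p$, where
\begin{equation}\label{eq:heur}
 \Lambda=\nu I_N+\theta D'D'^\top
\end{equation}
and $D'$ is a copy of $D$. This is the one-block model of \cite{TLB,LT}, with a
temporal covariance $\Lambda$ that has to be found self-consistently. Neither
supposition is true, and most of the proof consists of showing that the
conclusion survives.

To express self-consistency, let $u(e)=\theta e/(1+\nu e)$. For
$\Psi:[0,\infty)\to[0,\infty)$ define
\begin{equation}\label{eq:T}
 (\mathcal T\Psi)(e)=c\log(1+\nu e)+\inf_{0<a\le1}
 \bigl\{\Psi(a\,u(e))+a-1-\log a\bigr\}.
\end{equation}

\begin{lemma}\label{lem:Psi}
There is a unique $\Psi_c\ge0$ with $\sup_{e>0}\Psi_c(e)/e<\infty$,
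$\Psi_c(0)=0$ and $\mathcal T\Psi_c=\Psi_c$. The iterates of $\mathcal T$
started from $c\log(1+qe)$ converge to it geometrically. Moreover:
\begin{enumerate}
\item[(i)] $\Psi_c(e)=c\int\log(1+e\lambda)\,\mu(d\lambda)$ for a probability
measure $\mu$ on $[\nu,\infty)$ with mean $q$ and variance at most
$cq^2\theta^2/(1-\theta^2)$.
\item[(ii)] If $c'>c$, then $\Psi_{c'}(e)-\Psi_c(e)$ is strictly increasing in
$e$ and is at most $q(c'-c)e$.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:aux}. The prior enters through the scalar
channel. For $\beta\sim P_0$ let $I_0(r)=I(\beta;\sqrt r\beta+g)$, and let
$\mmse(r)=2I_0'(r)$ be the MMSE of that channel \cite{GSV}. For $0\le e\le\rho$
set
\begin{equation}\label{eq:F}
 J(e)=\sup_{r\ge0}\Bigl\{I_0(r)-\frac{re}2\Bigr\},\qquad
 F_c(e)=J(e)+\frac12\Psi_c(e).
\end{equation}
The function $F_c$ is lower semicontinuous, so it has a smallest minimizer
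$e_-(c)$ and a largest minimizer $e_+(c)$.

\section{Main results}\label{sec:main}

For $s\ge0$ let $S=\sqrt s\,B+Z$ be an additional observation, where $Z$ has
independent standard normal entries. The original problem is the case $s=0$.

\subsection{Characterizing the asymptotic mutual information}

\begin{theorem}\label{thm:MI}
In Cases 1 and 2, for every $c>0$ and $s\ge0$,
\[
 i_p(s):=\frac1{p^2}I(B;x_1,\dots,x_N,S)\ \longrightarrow\
 i(c,s):=\min_{0\le e\le\rho}\Bigl\{F_c(e)+\frac{se}2\Bigr\}.
\]
\end{theorem}

\begin{proof}[Sketch of the proof]
The full proof is in Appendix~\ref{app:proof}. The posterior factorizes over the
rows of $B$, so it suffices to study \eqref{eq:row}. We change its design in
five steps.
\begin{enumerate}
\item We remove the feedback. The row $b$ affects $D_t$ only through a few recent
values of $y$, so it cannot align with the perturbation that it causes.
\item We cut the trajectory into pieces of length $m$ that are independent
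given $A$.
\item We replace each piece by a Gaussian linear VAR with transition matrix
$\gamma A$.
\item We replace the entries of $A$ by Gaussian ones.
\item The design is now rotationally invariant, so only its singular values
matter. They are asymptotically those of a feedforward model with independent
layers, for which \eqref{eq:heur} holds exactly.
\end{enumerate}
In Steps 3 and 4 we use the fact that a posterior sample has, marginally, the
law of the prior. This supplies all the delocalization estimates that are
needed.
\end{proof}

\subsection{Minimum mean-squared error}

Define
\[
 m_p(t,s)=\frac1{p^2}\,\E\bigl\|B-\E[B\mid x_1,\dots,x_t,S]\bigr\|_F^2 .
\]
Thus $m_p(N,0)$ is the smallest value of $p^{-1}\E\|\hat A-A\|_F^2$ over all
estimators $\hat A$ based on the trajectory.

\begin{theorem}\label{thm:MMSE}
In Cases 1 and 2, for every $c>0$,
\[
 e_-(c)\le\liminf_{p\to\infty}m_p(N,0)\le\limsup_{p\to\infty}m_p(N,0)\le e_+(c).
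\]
Moreover $e_-(c)=e_+(c)$ for all $c$ outside a countable set.
\end{theorem}

Differentiating in $s$ gives only the lower bound, because $s$ cannot be
negative. The upper bound needs the following lemma, proved in
Appendix~\ref{app:side}.

\begin{lemma}\label{lem:side}
$\displaystyle\lim_{s\downarrow0}\limsup_{p\to\infty}\frac1N\sum_{t<N}
\bigl(m_p(t,0)-m_p(t,s)\bigr)=0$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:MMSE}]
The function $m_p$ is nonincreasing in both arguments, and
$i_p'(s)=m_p(N,s)/2$ by the I-MMSE relation \cite{GSV}. Hence
\[
 m_p(N,s)\le\frac2s\bigl(i_p(s)-i_p(0)\bigr)\le m_p(N,0).
\]
If $e_s$ minimizes $F_c(e)+se/2$, then
$e_s\le\frac2s(i(c,s)-i(c,0))\le e_-(c)$. Lower semicontinuity gives
$e_s\to e_-(c)$ as $s\downarrow0$. This proves the lower bound. It also shows
that $\limsup_pm_p(N,s)\le e_-(c)$ for every $s>0$.

Take $c'<c$ and $N'=\lfloor c'p\rfloor$. By monotonicity,
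\[
 m_p(N,0)\le\frac1{N-N'}\sum_{N'\le t<N}m_p(t,0)
 \le m_p(N',s)+\frac1{N-N'}\sum_{t<N}\bigl(m_p(t,0)-m_p(t,s)\bigr).
\]
Letting $p\to\infty$ and then $s\downarrow0$ gives
$\limsup_pm_p(N,0)\le e_-(c')$. As $c'\uparrow c$, $\Psi_{c'}\to\Psi_c$
uniformly on $[0,\rho]$, so every limit point of $e_-(c')$ minimizes $F_c$. This
proves the upper bound.

Finally, let $c'<c$, and let $e'$ and $e$ minimize $F_{c'}$ and $F_c$. Then
$(\Psi_c-\Psi_{c'})(e)\le(\Psi_c-\Psi_{c'})(e')$, so $e\le e'$ by
Lemma~\ref{lem:Psi}(ii). The intervals $(e_-(c),e_+(c))$ are therefore disjoint,
and only countably many are nonempty.
\end{proof}

\section{Consequences of the formula}\label{sec:cons}

We first locate the minimizers. On $(0,\rho)$ we have $J'(e)=-r/2$, where
$\mmse(r)=e$. This $r$ tends to $\infty$ as $e\downarrow0$ and to $0$ as
$e\uparrow\rho$. Since $\Psi_c'$ is bounded and positive, every minimizer of
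$F_c$ is interior and satisfies
\begin{equation}\label{eq:fp}
 e=\mmse(r),\qquad r=c\int\frac{\lambda}{1+e\lambda}\,\mu(d\lambda).
\end{equation}

\subsection{The cost of dependence}

If the covariates $\phi(x_t)$ in \eqref{eq:row} were replaced by independent
$\cN(0,qI_p)$ vectors, the limiting information per parameter would be
$i^{\rm iid}(c)=\min_e\{J(e)+\frac c2\log(1+qe)\}$ \cite{BKMMZ}.

\begin{proposition}\label{prop:cost}
If $\gamma=0$, then $i(c,0)=i^{\rm iid}(c)$. Otherwise $i(c,0)<i^{\rm iid}(c)$.
In Case 1, $i(c,0)\le C(1+c)$ for an absolute constant $C$, for all $\rho<1$ and
all priors.
\end{proposition}

\begin{proof}
If $\gamma=0$, then $u=0$ and $\nu=q$, so $\Psi_c(e)=c\log(1+qe)$. In general
$\Psi_c(e)\le c\log(1+qe)$ by Jensen's inequality. Insert this bound into
\eqref{eq:T}. The choice $a=1$ returns $c\log(1+qe)$. When $u(e)>0$, a slightly
smaller $a$ gives strictly less, because $a-1-\log a$ has zero derivative at
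$1$. The minimizer in $i^{\rm iid}$ is positive, so the strict inequality
follows.

In Case 1, $i(c,0)\le F_c(\rho)=\Psi_c(\rho)/2$. Iterate \eqref{eq:T} along
$e_0=\rho$, $e_{k+1}=a_ku(e_k)$, with $a_k=(k+1)^2/(k+2)^2$. Then
$e_k\le(k+1)^{-2}$, and
$\Psi_c(\rho)\le\sum_k(ce_k+a_k-1-\log a_k)\le C(1+c)$.
\end{proof}

For a Gaussian prior, $i^{\rm iid}(c)\to\infty$ as $\rho\uparrow1$, since
$q\to\infty$. Near the edge of stability, independent covariates therefore
overstate the information in a trajectory by an unbounded factor.

\subsection{A sharp threshold for sparse transition matrices}

Fix $\phi$ and $\rho$. Let $P_0$ put mass $1-\epsilon$ at $0$ and mass
$\epsilon/2$ at each of $\pm\sqrt{\rho/\epsilon}$.

\begin{proposition}\label{prop:aon}
Let $c=\alpha\,\epsilon\log(1/\epsilon)$ and $\alpha_*=2/\log\sigma^2$. As
$p\to\infty$ and then $\epsilon\downarrow0$, the error $m_p(N,0)$ tends to
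$\rho$ if $\alpha<\alpha_*$ and to $0$ if $\alpha>\alpha_*$.
\end{proposition}

For the linear VAR the critical length is thus
$2k\log(p/k)/\log\frac1{1-\rho}$, with $k=\epsilon p$. The corresponding
phenomenon for independent covariates is due to Reeves, Xu and Zadik \cite{RXZ},
and we follow their analysis of the scalar channel.

\begin{proof}
Put $h=\epsilon\log(1/\epsilon)$. The entropy of $P_0$ is $(1+o(1))h$, so
$I_0(r)\le\min\{\rho r/2,(1+o(1))h\}$. Hence $J(e)\le(1+o(1))h(1-e/\rho)$. For
the converse take $r=2(1+\delta)h/\rho$. Thresholding the channel output at
$\sqrt{(2+\delta)\log(1/\epsilon)}$ recovers $\beta$ with error probability
$o(\epsilon)$, and Fano's inequality gives $I_0(r)=(1-o(1))h$. Since $\delta>0$
is arbitrary, $J(e)/h\to1-e/\rho$ uniformly. By Lemma~\ref{lem:Psi}(i),
$\Psi_c(e)=c\log(1+qe)+O(c^2)$. Therefore
\[
 F_c(e)/h\longrightarrow1-e/\rho+\tfrac\alpha2\log(1+qe)
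\]
uniformly on $[0,\rho]$. The limit is strictly concave. It equals $1$ at $e=0$
and $\alpha/\alpha_*$ at $e=\rho$, because $1+q\rho=\sigma^2$. All minimizers of
$F_c$ converge to the endpoint with the smaller value, and
Theorem~\ref{thm:MMSE} applies.
\end{proof}

\section{Connection with ridge regression}\label{sec:ridge}

Equations \eqref{eq:fp} are the Bayesian fixed-point equations of
\cite{TLB} and \cite[Section~5]{LT} for one block and unit noise, with $\mu$ in
place of the distribution of the AR(1) spectral density. The correspondence with
ridge regression found in \cite{LT} carries over to the transition matrix.

\begin{proposition}
Let $P_0=\cN(0,\rho)$, and let $\hat A$ minimize
$\sum_{t<N}\|x_{t+1}-A'\phi(x_t)\|^2+(p/\rho)\|A'\|_F^2$ over $A'$. For every
$c>0$, the risk $p^{-1}\E\|\hat A-A\|_F^2$ converges to the unique positive
solution of
\[
 1-\frac e\rho=c\int\frac{e\lambda}{1+e\lambda}\,\mu(d\lambda).
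\]
\end{proposition}

\begin{proof}
The estimator $\hat A$ is the posterior mean. Since $\mmse(r)=\rho/(1+\rho r)$,
\eqref{eq:fp} reduces to the displayed equation. Its left side decreases in $e$
and its right side increases, so $F_c$ has one minimizer. Apply
Theorem~\ref{thm:MMSE}.
\end{proof}

\section{Discussion}\label{sec:disc}

We have determined the Bayes-optimal performance for learning a random linear or
nonlinear VAR from one trajectory. The dependence in the data is summarized by
the parameters $\nu$ and $\theta$ and by the functional equation \eqref{eq:T}.

In the nonlinear case our result is limited to contractive systems. Contraction
is needed only in Steps 1 and 2 of the proof, to make the system forget its
past. We expect the formula to persist for stronger couplings, including chaotic
ones, but a proof would have to control the dynamics over times of order $p$.

A second problem is to treat other observation channels, such as that of the
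kinetic Ising model. Step 5 uses the fact that, under additive Gaussian noise,
the information depends on the design only through its Gram matrix. This fails
for general channels.

Finally, our results are information-theoretic. Equations \eqref{eq:fp} suggest
that message passing attains the MMSE when they have one solution, and that a
computational gap can open otherwise. We do not prove either statement.

\appendix

\section{Exogenous designs}\label{app:aux}

For a deterministic matrix $D$ with $p$ columns, let $\cI(D)=I(b;Db+z)$, where
$b\sim P_0^{\otimes p}$ and $z$ is standard normal. This depends only on
$D^\top D$ and is at most $\rho\|D\|_F^2/2$. Let $\cI_s(D)$ be the value of
$\cI$ after the rows $\sqrt s\,I_p$ are appended to $D$. For random $D$ these are
functions of $D$, always computed with a fresh $b$ and $z$.

We use the Nishimori identity in the following form. If $b^1$ is a posterior
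sample given $y=Db+z$, then $(b^1,y-Db^1)$ has the law of $(b,z)$ given $D$.

The first lemma is a version of the Wasserstein continuity of entropy \cite{PW}
that allows feedback.

\begin{lemma}\label{lem:cont}
Let $\tilde D$ be a deterministic $M\times p$ matrix. Let
$\bar y_t=b^\top\bar D_t+z_t$, where the row $\bar D_t$ is a function of
$(\bar y_j)_{j<t}$, and put $\delta^2=\E\|(\bar D-\tilde D)b\|^2$. Then
\[
 |I(b;\bar y)-\cI(\tilde D)|\le C\delta(\sqrt M+\|\tilde D\|_F+\delta).
\]
In particular, for deterministic $M\times p$ matrices,
\begin{equation}\label{eq:cont}
 |\cI(D)-\cI(D')|\le C\|D-D'\|_F(\sqrt M+\|D\|_F+\|D'\|_F).
\end{equation}
\end{lemma}

\begin{proof}
Let $\tilde y=\tilde Db+z$ and $V(y)=-\log\E_be^{-\|y-\tilde Db\|^2/2}$. Given
$b$, both $\tilde y$ and $\bar y$ have the entropy of $z$. Therefore
\[
 \E V(\tilde y)=\cI(\tilde D)+M/2,\qquad
 \E V(\bar y)=I(b;\bar y)+M/2+\mathrm{KL}(\bar y\,\|\,\tilde y).
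\]
Conditioning on $b$ and using the chain rule bounds the divergence by
$\delta^2/2$. Next, $V(y)$ equals $\frac12\langle\|y-\tilde Db\|^2\rangle$ plus
the divergence of the posterior from the prior, and
$\nabla V=\langle y-\tilde Db\rangle$. So $\|\nabla V\|^2\le2V$, and $\sqrt V$
is $2^{-1/2}$-Lipschitz. This gives
$|(\E V(\bar y))^{1/2}-(\E V(\tilde y))^{1/2}|\le\delta$, and the claim follows.
\end{proof}

We need the following special case of the main theorem of \cite{BKMMZ}, which
holds for every nondegenerate prior with a finite third moment. Let $G$ be an
$N\times p$ matrix with i.i.d.\ $\cN(0,1/p)$ entries. Let
$y_t=\varphi((Gb)_t,\omega_t)+z_t$, where the $\omega_t$ are unobserved, i.i.d.\
and finitely valued, and $\varphi$ is affine in its first argument. Then
\begin{equation}\label{eq:glm}
 \frac1pI(b;y\mid G)\to\inf_{0\le e\le\rho}\Bigl\{J(e)+c\,
 I\bigl(g_1;\varphi(\sqrt e\,g_1+\sqrt{\rho-e}\,g_2,\omega)+g_3\bigm|g_2\bigr)\Bigr\}.
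\end{equation}

\begin{lemma}\label{lem:rs}
Let $\Lambda$ be a positive semidefinite $N\times N$ random matrix independent
of $G$. Suppose that the expected Wasserstein-1 distance from its spectral
distribution to a compactly supported law $\mu'$ tends to zero. Then
\[
 \frac1p\E\,\cI_s(\Lambda^{1/2}G)\to\inf_{0\le e\le\rho}\Bigl\{J(e)+
 \frac c2\int\log(1+e\lambda)\,\mu'(d\lambda)+\frac{se}2\Bigr\}.
\]
\end{lemma}

\begin{proof}
By left invariance of $G$ we may take $\Lambda$ diagonal. By \eqref{eq:cont} and
$(\sqrt\lambda-\sqrt{\lambda'})^2\le|\lambda-\lambda'|$, we may further assume
that $\mu'$ has finite support $\{\lambda_1,\dots,\lambda_k\}$ and that the
diagonal entries $\lambda_{\omega_t}$ are i.i.d.\ with law $\mu'$.

First let $s=0$. Apply \eqref{eq:glm} with
$\varphi(x,\omega)=\sqrt{\lambda_\omega}\,x+R\omega$. Revealing the labels
$\omega_t$ increases the information by at most $\sum_tH(\omega_t\mid y_t)$. By
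Fano's inequality each term tends to zero as $R\to\infty$, uniformly in $p$. The
same bound applies to the scalar channel, uniformly in $e$. With the label
revealed, the scalar information is $\frac12\int\log(1+e\lambda)\,d\mu'$.
Letting $R\to\infty$ proves the claim.

For $s>0$, append $\lfloor\alpha p\rfloor$ further rows with
$\lambda=s/\alpha$ and use the case $s=0$. The square root of their Gram matrix
is within $C\sqrt{p/\alpha}$ of $\sqrt s\,I_p$ in root-mean-square Frobenius
norm, and $\alpha\log(1+se/\alpha)\to se$. Let $\alpha\to\infty$ and use
\eqref{eq:cont}.
\end{proof}

We now define the feedforward model. Let $Z^{(l)}$ be copies of $G$, and let
$A_l$ be $p\times p$ matrices with i.i.d.\ $\cN(0,\rho/p)$ entries, all
independent. Put $\nu_0=q$ and $\nu_j=\nu$ for $j\ge1$, and set
\begin{equation}\label{eq:deep}
 D^{(m)}=\sum_{l=0}^m\sqrt{\nu_{m-l}}\,\gamma^lZ^{(l)}A_l^\top\cdots A_1^\top .
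\end{equation}
For $m\ge1$ we have $D^{(m)}=\sqrt\nu Z^{(0)}+\gamma D'A_1^\top$, where $D'$ is
a copy of $D^{(m-1)}$ independent of $(Z^{(0)},A_1)$. Conditioning on $D'$ gives
\begin{equation}\label{eq:rec}
 D^{(m)}\overset d=\Lambda_m^{1/2}G,\qquad
 \Lambda_m=\nu I_N+\theta D'D'^\top,\qquad \Lambda_0=qI_N .
\end{equation}
Normalized traces of polynomials in independent Gaussian matrices converge in
$L^2$ by Wick's formula \cite{MSp}, and the operator norms of these polynomials
have bounded moments. Hence the spectral distribution of $\Lambda_m$ converges,
in the sense of Lemma~\ref{lem:rs}, to a compactly supported law $\mu_m$. Put
$\Psi^{(m)}(e)=c\int\log(1+e\lambda)\,d\mu_m$.

\begin{proof}[Proof of Lemma~\ref{lem:Psi}]
Since $a\,u(e)\le\theta e$, the map $\mathcal T$ is a contraction with constant
$\theta$ in the norm $\sup_{e>0}|\Psi(e)|/e$. This gives existence, uniqueness
and geometric convergence. By \eqref{eq:rec},
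\begin{equation}\label{eq:logdet}
 \Psi^{(m+1)}(e)=c\log(1+\nu e)+\lim_{p\to\infty}\frac1p\E\log\det
 \bigl(I_p+u(e)D^{(m)\top}D^{(m)}\bigr).
\end{equation}
For $u=u(e)>0$, the last log-determinant is $2\cI(D^{(m)})$ for the prior
$\cN(0,u)$. For that prior $2J(au)=a-1-\log a$. Lemma~\ref{lem:rs} therefore
gives $\Psi^{(m+1)}=\mathcal T\Psi^{(m)}$, so $\Psi^{(m)}\to\Psi_c$ uniformly on
compact sets.

Each $\mu_m$ lives on $[\nu,\infty)$ and has mean $q$. Computing second moments
in \eqref{eq:rec} shows that the variances satisfy $v_0=0$ and
$v_{m+1}=\theta^2(v_m+cq^2)$. Any weak limit point of $(\mu_m)$ therefore
satisfies (i).

Changing $c$ to $c'$ changes $\mathcal T\Psi$ by at most $\nu(c'-c)$ in the norm
above. It thus changes the fixed point by at most
$\nu(c'-c)/(1-\theta)=q(c'-c)$. Adding rows to $D^{(m)}$ increases its Gram
matrix $H$, and so increases
$\partial_u\log\det(I+uH)=\Tr H(I+uH)^{-1}$. By \eqref{eq:logdet},
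$\Psi_{c'}(e)-\Psi_c(e)-(c'-c)\log(1+\nu e)$ is nondecreasing. This proves (ii).
\end{proof}

\section{Additional proofs}\label{app:proof}

Sections \ref{app:1}--\ref{app:5} prove Theorem~\ref{thm:MI}.

Call a matrix $A'$ \emph{stable} if any two sequences with
$x_{t+1}=A'\phi(x_t)+f_t$ and $x'_{t+1}=A'\phi(x'_t)+f'_t$ satisfy
\begin{equation}\label{eq:stab}
 \|x_t-x_t'\|\le K\vartheta^t\|x_0-x_0'\|
 +K\sum_{j<t}\vartheta^{t-1-j}\|f_j-f_j'\| .
\end{equation}
Let $P$ be the projection orthogonal to $\mathbf e_1$. There are constants $K$
and $\vartheta<1$ such that both $A$ and $PA$ are stable with probability
tending to one. Indeed, Bai and Yin \cite{BY} proved that
$\limsup_p\|A^k\|\le(k+1)\rho^{k/2}$ almost surely for every fixed $k$. In
Case~2 use $k=1$ and $\|PA\|\le\|A\|$. In Case~1 choose $k$ with
$(k+1)\rho^{k/2}<1$, apply the result also to the minor $PAP$, and use
$(PA)^t=(PAP)^{t-1}PA$.

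We also use that $\|A\|$ has bounded moments of every order. This holds for all
matrices with independent, centered, uniformly sub-Gaussian entries divided by
$\sqrt p$.

\subsection{Step 1: removing the feedback}\label{app:1}

The likelihood is a product over the rows of $B$, so the posterior is a product
measure. Its factor for the first row is proportional to
\begin{equation}\label{eq:post}
 \exp\bigl(-\tfrac12\|y-Db\|^2-\tfrac12\|S_1-\sqrt s\,b\|^2\bigr)P_0^{\otimes p}(db),
\end{equation}
where $S_1$ is the first row of $S$. Let $\cG$ be generated by $PA$ and the
vectors $P\xi_t$. It is independent of $(b,z,S_1)$. For an input sequence $v$,
define
\[
 X_0(v)=0,\qquad X_{t+1}(v)=PA\,\phi(X_t(v))+P\xi_t+v_t\mathbf e_1,\qquad
 D_t(v)=\phi(X_t(v))/\sqrt p .
\]
Then $x_t=X_t(y)$, and $D_t=D_t(y)$ is a function of $\cG$ and $(y_j)_{j<t}$.
The posterior of $b$ given $(\cG,y,S_1)$ is again \eqref{eq:post}. By
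exchangeability of the rows,
\begin{equation}\label{eq:onerow}
 i_p(s)=p^{-1}I(b;y,S_1\mid\cG).
\end{equation}

Let $\Omega\in\cG$ be the event that $PA$ is stable and
$\max_{t<N}\|P\xi_t\|\le2\sqrt p$. Then $\PP(\Omega)\to1$. Let
$\tilde D=D(0)1_\Omega$, whose rows have bounded norm by \eqref{eq:stab}.

\begin{lemma}\label{lem:fb}
$i_p(s)=p^{-1}\E\,\cI_s(\tilde D)+o(1)$.
\end{lemma}

\begin{proof}
\emph{The feedback is small.} Put
$\Delta_t=1_\Omega\sup_v|b^\top(D_t(v)-D_t(0))|$, where the supremum is over
$\|v\|_\infty\le\log p$. On $\Omega$, \eqref{eq:stab} shows that
$\|D_t(v)-D_t(0)\|\le Cp^{-1/2}\log p$. Round the last $C\log p$ inputs before
time $t$ to multiples of $p^{-2}$, and set the earlier ones to zero. This moves
$D_t(v)$ by at most $p^{-2}$ and leaves $\exp(C\log^2p)$ possible vectors, all
$\cG$-measurable. Since $b$ is sub-Gaussian and independent of $\cG$, the
maximal inequality gives
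\begin{equation}\label{eq:Delta}
 \|\Delta_t\|_{L^4}\le Cp^{-1/2}\log^2p .
\end{equation}

\emph{A stopped model.} Let $T=\inf\{t:|y_t|>\log p\}$ on $\Omega$, and let
$T=-1$ off $\Omega$. Put $\bar D_t=D_t$ for $t\le T$ and $\bar D_t=\tilde D_t$
for $t>T$, and let $\bar y=\bar Db+z$. Then $\bar y_t=y_t$ for $t\le T$. Given
$\cG$, the row $\bar D_t$ is a function of $(\bar y_j)_{j<t}$, and
$|b^\top(\bar D_t-\tilde D_t)|\le\Delta_t$. Lemma~\ref{lem:cont}, applied given
$\cG$ with the rows $\sqrt s\,I_p$ placed first, yields
\[
 I(b;\bar y,S_1\mid\cG)=\E\,\cI_s(\tilde D)+O(\sqrt p\log^2p).
\]
Also $|\bar y_t|\le|b^\top\tilde D_t|+|z_t|+\Delta_t$. Hence $\bar y_t$ is
bounded in $L^2$, and a union bound gives $\PP(T<N)\to0$.

\emph{The information after time $T$.} Expand $I(b;y,S_1\mid\cG)$ by the chain
rule in time. The contributions on the events $\{t\le T\}$ agree with those of
the stopped model. The remaining contribution is nonnegative. It can only
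increase if we replace the true predictive densities by those of a standard
Gaussian prior started at time $T+1$, as in \cite{KN}. The product of the latter
is the $\cN(0,I+D_+D_+^\top)$ density evaluated at $y_+$, where the subscript
selects the rows after $T$. Since
$y_+^\top(I+D_+D_+^\top)^{-1}y_+\le\|z_+\|^2+\|b\|^2$, the remaining
contribution is at most
\[
 \tfrac12\E\bigl[1_{T<N}\bigl(\|b\|^2+\log\det(I_N+DD^\top)\bigr)\bigr].
\]
The same bound holds in the stopped model with $\bar D$, whose rows are bounded.
It remains to show that $N^{-1}\log\det(I_N+DD^\top)$ is uniformly integrable.
In Case~2 it is bounded.

In Case~1 the trajectory explodes on a rare event, and we need an argument.
Write $\det(I-wA)=\sum_k\chi_kw^k$ and
$\operatorname{adj}(I-wA)=\sum_kC_kw^k$. Comparing generating functions in
\eqref{eq:model} gives
\[
 \sum_k\chi_kx_{t-k}=\sum_kC_k\xi_{t-1-k},
\]
where terms with negative time indices vanish. The coefficients are sums of
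$k\times k$ minors of $A$, and the monomials in these minors are orthogonal in
$L^2$, as in \cite{BCG}. Counting them shows that $\chi_k$ and the diagonal
entries of $C_k$ have second moment at most $\rho^k$. The off-diagonal entries
of $C_k$ have second moment at most $k\rho^k/p$. Let $L$ be the lower triangular
$N\times N$ matrix with $L_{tj}=\chi_{t-j}$. Then $\det L=1$, so the
arithmetic--geometric mean inequality gives
\[
 \E\det(I_N+DD^\top)^{1/N}\le\frac1N\E\bigl(\|L\|_F^2+\|LD\|_F^2\bigr)
 \le\sum_{k\ge0}(k+2)\rho^k<\infty .
\]
This proves uniform integrability.
\end{proof}

\subsection{Step 2: cutting the trajectory}

Fix $m$ and let $n=\lfloor N/m\rfloor$. Run \eqref{eq:model} with the same $A$
and the same innovations, but restart it from an independent
$\cN(0,\sigma^2I_p)$ vector at times $0,m,\dots,(n-1)m$. Let $D^{\rm blk}$ be
the resulting design with $nm$ rows. Given $A$, it consists of $n$ i.i.d.\
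blocks. For comparison with $D$ we pad it with zero rows.

With probability tending to one, $T\ge N$, the matrix $A$ is stable, and all
innovations and restart vectors have norm at most $C\sqrt p$. On this event
\eqref{eq:stab} gives
\[
 \|\tilde D-D\|_F^2\le C\log^2p,\qquad \|D-D^{\rm blk}\|_F^2\le C(n+m),
\]
with $C$ independent of $m$. Off this event we use that $\|\tilde D\|_F^2/p$ and
$\|D^{\rm blk}\|_F^2/p$ are bounded in $L^2$ for fixed $m$. By \eqref{eq:cont}
and Lemma~\ref{lem:fb},
\begin{equation}\label{eq:step2}
 \limsup_{p\to\infty}\bigl|i_p(s)-p^{-1}\E\,\cI_s(D^{\rm blk})\bigr|\le Cm^{-1/2}.
\end{equation}
In Steps 3 and 4 constants may depend on $m$, and $C_A$ denotes a quantity of the
form $C(1+\|A\|)^C$.

\subsection{Step 3: linearizing the dynamics}

Consider one block, with $x_0\sim\cN(0,\sigma^2I_p)$ and $\Phi_t=\phi(x_t)$ for
$0\le t<m$. Its linear counterpart is
\[
 \Phi_0^{\rm lin}=\sqrt q\,\zeta_0,\qquad
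 \Phi_t^{\rm lin}=\gamma A\Phi_{t-1}^{\rm lin}+\sqrt\nu\,\zeta_t,
\]
with independent standard normal vectors $\zeta_t$. Let $D^{\rm lin}$ be the
design made of $n$ such blocks, independent given $A$ and divided by $\sqrt p$.
In Case~1, $D^{\rm lin}$ and $D^{\rm blk}$ have the same law. So assume Case~2.

Put $\eta_0=\Phi_0$ and $\eta_t=\Phi_t-\gamma A\Phi_{t-1}$. Given $A$, the
vectors $\Phi_t$ and $\eta_t$ are odd, $C_A$-Lipschitz functions of the Gaussian
vector $(x_0/\sigma,\xi_0,\xi_1,\dots)$. They are therefore centered, and
Gaussian concentration gives, for every fixed $r$ and every vector $v$,
\begin{equation}\label{eq:conc}
 \E\bigl[|v^\top\Phi_t|^r+|v^\top\eta_t|^r\bigm|A\bigr]\le C_A\|v\|^r .
\end{equation}

\begin{lemma}\label{lem:cov}
For $t,t'<m$, $\ p^{-1}\E\bigl\|\E[\eta_t\eta_{t'}^\top\mid A]
-1_{t=t'}\,\nu_tI_p\bigr\|_F^2\to0$.
\end{lemma}

\begin{proof}
Let $\check\Phi,\check\eta$ come from a second block with the same $A$, and put
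$U_t=\eta_t^\top\check\eta_t/\sqrt p$. The quantity in the lemma equals
\[
 \E[U_tU_{t'}]+1_{t=t'}\bigl(\nu_t^2-2\nu_t\,\E\|\eta_t\|^2/p\bigr).
\]
So it suffices to prove
\begin{equation}\label{eq:U}
 \E[U_tU_{t'}]\to1_{t=t'}\,\nu_t^2,\qquad \E\|\eta_t\|^2/p\to\nu_t .
\end{equation}
By \eqref{eq:conc}, $U_t$ and $\|\eta_t\|^2/p$ are bounded in every $L^r$.

\emph{Reduction to Gaussian $A$.} Let $\partial=\partial/\partial B_{jk}$. For
$1\le a\le4$,
\[
 \partial^ax_{t+1}=A\,\partial^a\Phi_t+a\,p^{-1/2}\mathbf e_j\,\partial^{a-1}\Phi_{t,k}.
\]
The vector $\partial^a\Phi_t$ is a sum of coordinatewise products of a bounded
vector with vectors $\partial^{a_i}x_t$, where $\sum a_i=a$. The Euclidean norm
is submultiplicative under such products, and $\Phi_{t,k}$ is bounded. By
induction on $t$, $\|\partial^a\eta_t\|\le C_Ap^{-a/2}$.

In $\partial^aU_t$, a term in which only one factor is differentiated is bounded
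by applying \eqref{eq:conc} to the other factor, which is independent given $A$.
The other terms are bounded by Cauchy--Schwarz. Thus $\partial^aU_t$ has
conditional $L^r$ norm at most $C_Ap^{-(a+1)/2}$. Consequently the fourth
derivatives of $\E[U_tU_{t'}\mid A]$ and $\E[\|\eta_t\|^2/p\mid A]$ are at most
$C_Ap^{-5/2}$. The laws $P_0$ and $\cN(0,\rho)$ share three moments. Replacing
the $p^2$ entries of $B$ one at a time therefore changes the expectations in
\eqref{eq:U} by $O(p^{-1/2})$.

\emph{Gaussian $A$.} The case $t=t'=0$ is immediate. For $t\ge1$, let
$\mathcal H_t$ be generated by the states of both blocks up to time $t-1$ and
the innovations that produced them. We show by induction that the Gram matrix of
$(\Phi_j,\check\Phi_j)_{j<t}$ is $pqI+O_P(\sqrt p)$. This is clear for $t=1$.

Let $\Pi$ be the projection onto the span of $(\Phi_j,\check\Phi_j)_{j\le t-2}$.
These vectors were chosen adaptively, and $\mathcal H_t$ reveals $A$ only
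through their images. So, given $\mathcal H_t$, the matrix $A\Pi$ is known and
$A(I-\Pi)$ is distributed as for a fresh copy of $A$. The $p$ coordinate pairs of
$(A\Phi_{t-1},A\check\Phi_{t-1})$ are thus conditionally independent Gaussian
vectors, with means $\tau_i\in\mathbb R^2$ and a common covariance $\Sigma$. The
induction hypothesis gives $\|\Pi\Phi_{t-1}\|+\|\Pi\check\Phi_{t-1}\|=O_P(1)$,
and hence
\[
 \sum_i\|\tau_i\|^2=O_P(1),\qquad \Sigma=\rho qI_2+O_P(p^{-1/2}).
\]
Since $\rho q+1=\sigma^2$, the vectors $\Phi_t,\check\Phi_t$ can be coupled,
within Euclidean distance $O_P(1)$, to two vectors of i.i.d.\ copies of
$\phi(\sigma g)$ that are independent of each other and of $\mathcal H_t$. This
completes the induction.

Each coordinate of $\eta_t$ has the form $\psi(h,\xi)=\phi(h+\xi)-\gamma h$,
where $h$ is a coordinate of $A\Phi_{t-1}$. For independent $h\sim\cN(0,\rho q)$
and $\xi\sim\cN(0,1)$,
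\[
 \E\psi=0,\qquad \E\,\partial_h\psi=0,\qquad \E\psi^2=q-\gamma^2\rho q=\nu .
\]
It follows that $\|\eta_t\|^2/p\to\nu$ and $\Var(U_t\mid\mathcal H_t)\to\nu^2$
in probability. Let $f(\tau_i,\Sigma)$ be the conditional mean of
$\eta_{t,i}\check\eta_{t,i}$. The function $f$ is smooth, and it vanishes with
its gradient at $(0,\rho qI_2)$. Indeed, the derivative in $\Sigma_{12}$ is
$(\E\,\partial_h\psi)^2$, and every other first derivative contains a factor
$\E\psi$. Taylor's formula gives
\[
 \E[U_t\mid\mathcal H_t]=p^{-1/2}\sum_if(\tau_i,\Sigma)=O_P(p^{-1/2}).
\]
For $t'<t$ the variable $U_{t'}$ is $\mathcal H_t$-measurable. Uniform
integrability now gives \eqref{eq:U}.
\end{proof}

\begin{lemma}\label{lem:clt}
Let $b^0,\dots,b^k$ be independent of the block given $A$, and let each have law
$P_0^{\otimes p}$ given $A$. Let $v_0,\dots,v_{m-1}$ be fixed linear combinations
of them. Put $Q=p^{-1/2}\sum_tv_t^\top\Phi_t$, and define $Q^{\rm lin}$ in the
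same way. Then
\[
 \E\bigl|\E[e^{\mathrm iQ}-e^{\mathrm iQ^{\rm lin}}\mid A,b^0,\dots,b^k]\bigr|\to0,
\]
uniformly over the joint law of $b^0,\dots,b^k$.
\end{lemma}

\begin{proof}
Given $A$ and the $b^l$, the variable $Q$ is a centered smooth function of a
standard Gaussian vector. Let $\kappa_1$ and $\kappa_2$ be the conditional $L^4$
norms of $\|\nabla Q\|$ and $\|\nabla^2Q\|$, and let $\varsigma^2$ be the
conditional variance. By the second-order Poincar\'e inequality
\cite[Theorem~2.2]{Cha}, the total variation distance from $Q$ to
$\cN(0,\varsigma^2)$ is at most $2\sqrt5\,\kappa_1\kappa_2/\varsigma^2$. The two
characteristic functions at $1$ also differ by at most $\varsigma^2$. They
therefore differ by at most $C\sqrt{\kappa_1\kappa_2}$.

We have $\kappa_1\le C_A\sum_t\|v_t\|/\sqrt p$, which is bounded in $L^4$. Let
$R_t$ be the Jacobian of $x_t$, so that $\|R_t\|\le C_A$. The chain rule gives
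\[
 \nabla^2Q=p^{-1/2}\sum_tR_t^\top\diag(\phi''(x_t))\diag(\ell_t)R_t,\qquad
 \ell_t=v_t+A^\top\diag(\phi'(x_{t+1}))\,\ell_{t+1},
\]
with $\ell_m=0$. Each coordinate of $\ell_t$ is a sum of terms $w^\top b^l$,
where $\|w\|\le C_A$ and $w$ is independent of $b^l$ given $A$. Only the marginal
law of $b^l$ matters for such a term. Hence
$\E[\|\ell_t\|_\infty^4\mid A]\le C_Ap$, and $\E\kappa_2^4\le C/p$.

It remains to compare the variances, since $Q^{\rm lin}$ is conditionally
Gaussian. We have $\Phi_t=\sum_{j\le t}(\gamma A)^{t-j}\eta_j$. By
Lemma~\ref{lem:cov}, the difference $\Gamma$ between
$\E[\Phi_t\Phi_{t'}^\top\mid A]$ and its linear counterpart satisfies
$\E\|\Gamma\|_F=o(\sqrt p)$. For any $l$ and $l'$, Cauchy--Schwarz gives
\[
 \E\bigl[|b^{l\top}\Gamma b^{l'}|\bigm|A\bigr]\le\rho\sqrt p\,\|\Gamma\|_F .
\]
So the two conditional variances differ by $o(1)$ in $L^1$.
\end{proof}

We now replace the $n$ blocks one at a time. Let $D_*$ be the block being
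replaced, and let $\langle\cdot\rangle$ be the posterior given $A$, the side
observation, and all other blocks with their responses. If $b^0$ is the signal,
the information added by $D_*$ is
\[
 -\E\log W-\frac m2,\qquad
 W=\bigl\langle e^{-\|z+D_*(b^0-b)\|^2/2}\bigr\rangle\in(0,1].
\]
By Jensen's inequality and the Nishimori identity, $-\log W$ is bounded in $L^2$
for both kinds of block. It can therefore be approximated in $L^1$ by a fixed
polynomial in $W$, uniformly in $p$ and in the position of the block.

Write $e^{-\|x\|^2/2}=\E e^{\mathrm i\omega^\top x}$ with
$\omega\sim\cN(0,I_m)$. Then $\E W^k$ is an average, over $z$ and
$\omega_1,\dots,\omega_k$, of a unimodular factor times
\[
 \E\exp\Bigl(\mathrm i\sum_{l=1}^k\omega_l^\top D_*(b^0-b^l)\Bigr),
\]
where $b^1,\dots,b^k$ are posterior samples. By the Nishimori identity,
Lemma~\ref{lem:clt} applies to these vectors. By dominated convergence each
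replacement changes the information by $o(1)$, uniformly. Hence
\begin{equation}\label{eq:step3}
 \E\,\cI_s(D^{\rm blk})=\E\,\cI_s(D^{\rm lin})+o(p).
\end{equation}

\subsection{Step 4: making the transition matrix Gaussian}

Group the rows of $D^{\rm lin}$ by their position $t$ within the block. They form
the matrices
\begin{equation}\label{eq:Y}
 Y_t=\sum_{l=0}^t\sqrt{\nu_{t-l}}\,\gamma^lZ_{t-l}(A^\top)^l,\qquad 0\le t<m,
\end{equation}
where the $Z_j$ are independent $n\times p$ matrices with $\cN(0,1/p)$ entries.
Again let $\partial=\partial/\partial B_{jk}$. Each differentiation replaces one
factor $A^\top$ by $p^{-1/2}\mathbf e_k\mathbf e_j^\top$. So, for $1\le a\le3$,
$\partial^aD^{\rm lin}$ is a sum of boundedly many rank-one matrices
$p^{-a/2}ww'^\top$. The vectors $w,w'$ depend only on $A$ and the $Z_j$, and
their norms are bounded by polynomials in $\|A\|$ and $\max_j\|Z_j\|$.

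Append the rows $\sqrt s\,I_p$ and call the resulting design $D$. Up to a
constant,
\[
 \cI_s(D^{\rm lin})=-\E\log\int e^{-\mathcal E(b)}P_0^{\otimes p}(db),\qquad
 \mathcal E(b)=\tfrac12\|r\|^2,\quad r=z+D(b^0-b).
\]
By H\"older's inequality, its third derivative is at most
\[
 C\,\E\bigl\langle|\partial\mathcal E|^3+|\partial^2\mathcal E|^{3/2}
 +|\partial^3\mathcal E|\bigr\rangle .
\]
Each $\partial^a\mathcal E$ is $p^{-a/2}$ times a sum of products of terms
$w^\top r$, $w'^\top b^0$, $w'^\top b$ and inner products of two vectors $w$. By
the Nishimori identity, $r$ is standard normal and $b$ has the prior law, given
the design. All these terms thus have moments bounded by powers of $\|w\|$ and
$\|w'\|$. After averaging over the $Z_j$, the third derivative is at most
$C_Ap^{-3/2}$.

Replacing the $p^2$ entries of $B$ one at a time by $\cN(0,\rho)$ variables
therefore changes $\E\,\cI_s(D^{\rm lin})$ by $O(\sqrt p)$. From now on $A$ is
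Gaussian.

\subsection{Step 5: making the layers independent}\label{app:5}

Let $D^{\rm ind}$ be the design with row groups
\[
 Y_t'=\sum_{l=0}^t\sqrt{\nu_{t-l}}\,\gamma^lZ_{t,l}A_l^\top\cdots A_1^\top,
\]
where the $Z_{t,l}$ and $A_l$ are independent copies of $Z_0$ and $A$.

\begin{lemma}\label{lem:wick}
The Gram matrices of $D^{\rm lin}$ and $D^{\rm ind}$ have the same limiting
spectral distribution.
\end{lemma}

\begin{proof}
Expand $p^{-1}\Tr(\sum_tY_t^\top Y_t)^k$ into words that are products of $k$
factors
\[
 A^lZ_{t-l}^\top Z_{t-l'}(A^\top)^{l'} .
\]
By Wick's formula \cite{MSp}, the limit of the normalized trace of a word is a
sum over non-crossing pairings that match each letter with its transpose. The
weight of a pairing depends only on the pairing and on the shapes and variances
of the letters. For $D^{\rm ind}$ the words and weights are the same, but paired
letters must also carry the same label: the depth $j$ for $A_j$, and the pair
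$(t,l)$ for $Z_{t,l}$. We show that this extra condition holds automatically.

Give the letters $A$, $A^\top$, $Z_j^\top$ and $Z_j$ the charges $1$, $-1$, $j$
and $-j$. Within the displayed factor, the running total of the charges follows
the path
\[
 0\to1\to\cdots\to l\to t\to l'\to\cdots\to1\to0 .
\]
So the label of a letter can be read from its step. A letter $A$ or $A^\top$ of
depth $j$ moves between $j-1$ and $j$. A letter $Z$ or $Z^\top$ with label
$(t,l)$ moves between $l$ and $t$. In a non-crossing pairing, the letters
between two paired letters are paired among themselves, so their total charge is
zero. The second letter of a pair thus starts where the first ends, and it has
the opposite charge. It retraces the step of the first, and the labels agree.

All limiting moments therefore coincide. As noted after \eqref{eq:rec}, this
gives convergence in expected Wasserstein-1 distance.
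\end{proof}

Both designs are invariant in law under right multiplication by orthogonal
matrices. For $D^{\rm lin}$, replace $Z_j$ by $Z_jO$ and $A$ by $O^\top AO$. For
$D^{\rm ind}$, replace $Z_{t,0}$ by $Z_{t,0}O$ and $A_1$ by $O^\top A_1$. In
computing $\E\,\cI_s$, we may thus replace each design by $\Sigma O$. Here
$\Sigma$ is the square root of the diagonal matrix of ordered eigenvalues of the
Gram matrix, and $O$ is an independent Haar matrix. Use the same $O$ for both.
Lemma~\ref{lem:wick} and \eqref{eq:cont} give
\begin{equation}\label{eq:step5}
 \E\,\cI_s(D^{\rm lin})=\E\,\cI_s(D^{\rm ind})+o(p).
\end{equation}

Finally, couple $D^{\rm ind}$ to the design $D^{(m)}$ of \eqref{eq:deep} with
$nm$ rows, by letting $Z^{(l)}$ contain the rows of $Z_{t,l}$. For a row in
group $t$, the terms with $l<t$ coincide. The remaining terms have mean squared
norm $q\theta^t$ in each design. Hence
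$\E\|D^{\rm ind}-D^{(m)}\|_F^2\le4qn/(1-\theta)$, and both designs have mean
squared Frobenius norm $qnm$. Combining \eqref{eq:cont}, \eqref{eq:step2},
\eqref{eq:step3}, Step~4 and \eqref{eq:step5},
\[
 \limsup_{p\to\infty}\bigl|i_p(s)-p^{-1}\E\,\cI_s(D^{(m)})\bigr|\le Cm^{-1/2},
\]
with $C$ independent of $m$. By \eqref{eq:rec} and Lemma~\ref{lem:rs},
\[
 p^{-1}\E\,\cI_s(D^{(m)})\longrightarrow
 \inf_{0\le e\le\rho}\Bigl\{J(e)+\tfrac12\Psi^{(m)}(e)+\tfrac{se}2\Bigr\}.
\]
Since $\Psi^{(m)}\to\Psi_c$ uniformly on $[0,\rho]$, letting $m\to\infty$ proves
Theorem~\ref{thm:MI}. \qed

\subsection{Proof of Lemma~\ref{lem:side}}\label{app:side}

We use the notation of Step~1. Let $\cF_t$ be generated by $\cG$ and
$(y_j)_{j<t}$, and put
\[
 w_t=\E[b\mid\cF_t,S_1]-\E[b\mid\cF_t].
\]
Then $m_p(t,0)-m_p(t,s)=\E\|w_t\|^2/p$, and $\E\sum_jw_{t,j}^4\le Cp$ by Jensen's
inequality. We first show that the side observation hardly changes the forecast
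of $y_t$. We then show that the next covariate detects any substantial $w_t$.

By the chain rule and data processing,
\[
 \sum_{t<N}I(S_1;y_t\mid\cF_t)=I(S_1;y\mid\cG)\le I(S_1;b)\le\rho sp/2 .
\]
Let $d_t$ be the total variation distance between the laws of $y_t$ given
$(\cF_t,S_1)$ and given $\cF_t$. Pinsker's inequality gives
$N^{-1}\sum_t\E d_t\le C\sqrt s$. The means of these two laws differ by
$w_t^\top D_t$. By Cauchy--Schwarz, the square of this difference is at most
$2d_t$ times the sum of their second moments. On the event $\{T\ge t\}\in\cF_t$
we have $y_t=\bar y_t$, which is bounded in $L^2$. Therefore
\begin{equation}\label{eq:fore}
 \frac1N\sum_{t<N}\E\bigl[1_{T\ge t}\,|w_t^\top D_t|\bigr]\le Cs^{1/4}.
\end{equation}

Let $t\ge1$. By \eqref{eq:post}, $w_t$ is a function of $S_1$,
$x_1,\dots,x_{t-1}$ and $x_{t,1}$. Condition on these variables and on $A$, and
put $h=A\phi(x_{t-1})$. The innovations $\xi_{t-1,j}$, $j\ge2$, remain
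independent standard normal variables. So $w_t^\top D_t$ is a constant plus a sum
of independent terms $p^{-1/2}w_{t,j}\phi(h_j+\xi_{t-1,j})$. The function
$x\mapsto\Var\phi(x+g)$ is continuous and positive. The centered third absolute
moments of $\phi(x+g)$ are bounded, because $\phi$ is Lipschitz.

Fix $\epsilon>0$. Outside an event of probability $\epsilon+o(1)$, uniformly in
$t$, we have $\|h\|^2\le Cp$ and $\sum_jw_{t,j}^4\le Cp/\epsilon$. Suppose that
in addition $\|w_t\|^2\ge\epsilon p$. By Cauchy--Schwarz, the coordinates with
$|h_j|>R$ contribute at most $Cp/(R\sqrt\epsilon)$ to $\|w_t\|^2$, and the first
coordinate contributes $o(p)$. Choosing $R$ large shows that the conditional
variance of $w_t^\top D_t$ is bounded below by a positive constant depending on
$\epsilon$. The Berry--Esseen theorem then gives $\delta_\epsilon>0$ such that
$|w_t^\top D_t|\ge\delta_\epsilon$ with conditional probability at least $1/2$,
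for large $p$. Together with \eqref{eq:fore} and $\PP(T<N)\to0$, this yields
\[
 \limsup_{p\to\infty}\frac1N\sum_{t<N}\PP\bigl(\|w_t\|^2\ge\epsilon p\bigr)
 \le\epsilon+Cs^{1/4}/\delta_\epsilon .
\]
The variables $\|w_t\|^2/p$ are bounded in $L^2$. Letting $s\downarrow0$ and then
$\epsilon\downarrow0$ proves the lemma. \qed

\end{document}
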